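\documentclass[10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sfr}{\mathsf{r}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\lambdac}{\lambda_{\mathrm{c}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\defby}{\coloneqq}
\newcommand{\spr}[2]{\langle #1,#2\rangle}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
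\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{An elementary proof of the shape theorem for\\ self-repelling polymers in a constant force field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Khettabi and Velenik computed the free energy of a self-repelling polymer on \(\bbZ^2\) hanging between two points in a constant force field, and showed that it concentrates exponentially near the unique solution of a variational problem. We give a short, self-contained proof of these results, for the same interactions and parameters. A summation by parts replaces the field by a tension that varies linearly along the chain, and concentration becomes a Chernoff bound. The required regularity of the free energy, previously taken from Ornstein--Zernike theory, is proved directly by summing over the zigzags of an irreducible bridge. No skeleton coarse-graining, local limit theorem or stability estimate is needed, and the conclusion locates every monomer.
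\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%

A self-repelling polymer stretches to a macroscopic size as soon as one pulls on its ends. This situation is well understood: see \cite{Beaton} for the self-avoiding walk, and \cite{IV} for a description of a large class of models by Ornstein--Zernike theory. Khettabi and Velenik~\cite{KV} recently treated a chain of prescribed length that is held at both ends and sags under its own weight. They expressed its free energy through a variational problem, solved that problem, and proved that the chain stays close to the solution up to exponentially small probability.

Their proof, the only one we know of, calls on the theory of~\cite{IV} twice: for the analyticity and strict convexity of the free energy of the pulled polymer, and for a local limit estimate on paths confined to diamonds. The partition function is then bounded above by a sum over skeletons, and below by a string of diamonds. The minimizer comes from a monotonicity analysis of two shooting equations, and concentration from a compactness argument showing that it is stable.

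In this paper, we prove the same results from the definitions. The starting point is that a field acting on the monomers is the same thing as a force acting on the steps. If \(h(q)=(C,s+gq)\) and \(\gamma_0=0\), summation by parts gives
\begin{equation}\label{eq:Abel}
  -\frac gN\sum_{k=1}^{n}(\gamma_k)_2
  =\sum_{k=0}^{n-1}\spr{h(k/N)}{\gamma_{k+1}-\gamma_k}-\spr{h(n/N)}{\gamma_n}.
\end{equation}
For a pinned polymer the last term is a constant, so that \((C,s)\) is at our disposal. We choose it, by minimizing a convex function of two variables, so that the \emph{unpinned} polymer under the tension \(h\) ends near the prescribed point. The partition function of the unpinned polymer is computed by cutting it into blocks of fixed length. Concentration follows from Markov's inequality, and four straight segments suffice to adjust the endpoint.

This leaves one substantial input, the regularity of the free energy. It rests on an exponential moment for irreducible bridges, known as the mass gap. We prove the latter in Lemma~\ref{lem:gap} by summing a geometric series.

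Several ingredients are borrowed. Bridges and their renewal structure go back to Hammersley and Welsh~\cite{HW} and Kesten~\cite{Kesten}; Lemma~\ref{lem:Kesten} adapts their arguments as presented in~\cite{MS}, and its pulled self-avoiding version appears in~\cite{Beaton}. The mass gap is due to Chayes and Chayes~\cite{CC} for the self-avoiding walk along an axis (see also \cite[Chapter~4]{MS}), with extensions to all directions in~\cite{Ioffe} and to the present interactions in~\cite{IV}. Like those proofs, ours exploits the cost of backtracking. Zigzags, and the idea of operating on many different subfamilies of them, are due to Duminil-Copin and Hammond~\cite{DCH}; we have not seen them used to obtain the mass gap as below. A tilt that is linear in time is the classical tool for random walks enclosing a large area~\cite{DH}, and Section~\ref{sec:log} follows the pattern of the G\"artner--Ellis theorem~\cite[Section~2.3]{DZ}. Finally, the affine tension is used in~\cite{KV} to solve the continuum problem. Lemma~\ref{lem:icl} restates identities from Section~2 of that paper, and Section~\ref{sec:VP:dual} is a version of the argument in its Section~4.7. The gain comes from using this tension already on the lattice.

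\paragraph{Notation conventions.}
The standard basis of \(\R^2\) is \(e_1,e_2\), and \(\spr{\cdot}{\cdot}\) is the inner product. Paths have nearest-neighbor steps in \(\bbZ^2\), and sums run over paths starting at \(0\). A path \(\gamma=(\gamma_0,\dots,\gamma_n)\) has length \(\abs\gamma=n\) and displacement \(X(\gamma)=\gamma_n-\gamma_0\). We write \(x_k\) for the first coordinate of \(\gamma_k\), \(\gamma[i,j]\) for \((\gamma_i,\dots,\gamma_j)\), and \(\circ\) for concatenation.

%%%%
\subsection{Self-repelling polymers}
%%%%

Throughout, \(\phi:\bbZ_{\geq0}\to\R\cup\{+\infty\}\) satisfies
\[
  \phi(0)=\phi(1)=0,\qquad \phi(m+n)\geq\phi(m)+\phi(n)\quad\text{for all }m,n\geq0.
\]
In particular, \(\phi\) is nonnegative and nondecreasing. The weight of a path is
\[
  \W(\gamma)\defby\exp\Bigl(-\sum_{z\in\bbZ^2}\phi\bigl(\#\{0\leq k\leq\abs\gamma:\gamma_k=z\}\bigr)\Bigr)\in[0,1].
\]
It equals \(1\) on self-avoiding paths, and is invariant under time reversal and lattice symmetries. The simple random walk, the self-avoiding walk and the Domb--Joyce model are all of this form.

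%%%%
\subsection{Thermodynamic quantities}
%%%%

For \(h\in\R^2\), \(\mu\in\R\) and \(z\in\bbZ^2\), set
\[
  \Z^h_n\defby\sum_{\abs\gamma=n}\W(\gamma)e^{\spr h{X(\gamma)}},
  \qquad
  \Z^\mu_z\defby\sum_{X(\gamma)=z}\W(\gamma)e^{-\mu\abs\gamma}.
\]
The \emph{free energy} and the \emph{rate function} are
\[
  f(h)\defby\lim_{n\to\infty}\tfrac1n\log\Z^h_n,
  \qquad
  J(v)\defby\sup_{h\in\R^2}\{\spr hv-f(h)\}.
\]
For \(\mu>\lambdac\defby f(0)\), the \emph{inverse correlation length} is
\[
  \nu_\mu(v)\defby-\lim_{N\to\infty}\tfrac1N\log\Z^\mu_{[Nv]},
\]
where \([\,\cdot\,]\) rounds each coordinate down. These limits, and the derivatives used below, will be shown to exist. When \(\rho=0\), the expression \(\rho J(v/\rho)\) stands for \(0\) if \(v=0\) and for \(+\infty\) otherwise.

%%%%
\subsection{Main results}
%%%%

Fix \(g>0\), \(a\in\R\) and \(\alpha>1+\abs a\), and put \(A\defby(1,a)\). Let \(A_N\defby[NA]\), and let \(L_N\) be the element of \(\{\lfloor\alpha N\rfloor,\lfloor\alpha N\rfloor+1\}\) with the parity of \(\norm{A_N}_1\). The polymer measure lives on paths of length \(L_N\) from \(0\) to \(A_N\), and is given by
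\[
  \bbP^g_{L_N,A_N}(\gamma)\defby\frac{1}{\Z^g_{L_N,A_N}}\,\W(\gamma)\exp\Bigl(-\frac gN\sum_{k=1}^{L_N}(\gamma_k)_2\Bigr),
\]
where \(\Z^g_{L_N,A_N}\) is the normalizing constant.

\subsubsection{Variational problems}

In both problems of~\cite{KV}, \(\sfr:[0,1]\to\R^2\) ranges over absolutely continuous curves from \(0\) to \(A\). The \emph{primal problem} is to minimize
\[
  \calA(\sfr,\lambda)\defby\int_0^1\nu_{\lambda+g\sfr_2(t)}(\dot\sfr(t))\,\dd t-\lambda\alpha
\]
over the pairs \((\sfr,\lambda)\) such that \(\lambda+g\sfr_2>\lambdac\) a.e.\ and the density
\[
  \rho_{\sfr,\lambda}(t)\defby\partial_\mu\nu_\mu(\dot\sfr(t))\big\vert_{\mu=\lambda+g\sfr_2(t)}
\]
has integral \(\alpha\). The \emph{dual problem} is to minimize
\[
  \calA^*(\sfr,\rho)\defby\int_0^1\bigl[g\rho(t)\sfr_2(t)+\rho(t)J\bigl(\dot\sfr(t)/\rho(t)\bigr)\bigr]\dd t
\]
over the pairs \((\sfr,\rho)\) such that \(\rho\geq0\) has integral \(\alpha\). Let \(\Theta\) be the set of nondecreasing absolutely continuous maps from \([0,1]\) onto \([0,\alpha]\). The first result contains Theorems~1.1 and~1.2 of~\cite{KV}.

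\begin{theorem}\label{thm:VP}
\begin{enumerate}
\item There is exactly one \((C_*,s_*)\in\R^2\) for which
\[
  h_*(q)\defby(C_*,s_*+gq),\qquad\eta_*(q)\defby\int_0^q\nabla f(h_*(u))\,\dd u\qquad(q\geq0)
\]
satisfy \(\eta_*(\alpha)=A\). One has \(C_*>0\), and \(\Gamma_*\defby\eta_*([0,\alpha])\) is the graph of an analytic function \(y_*\) on \([0,1]\). With \(\lambda_*\defby f(C_*,s_*)\),
\[
  \min_{[0,1]}\,(\lambda_*+gy_*)\geq f(C_*,0)>\lambdac.
\]
\item The dual minimizers are exactly the pairs \((\eta_*\circ\theta,\dot\theta)\) with \(\theta\in\Theta\). The minimal value is
\[
  \psi\defby\spr{h_*(\alpha)}{A}-\int_0^\alpha f(h_*(q))\,\dd q.
\]
\item The primal minimizers are exactly the pairs \((\eta_*\circ\theta,\lambda_*)\) with \(\theta\in\Theta\). The density of such a pair is \(\dot\theta\), and the minimal value is again \(\psi\).
\end{enumerate}
\end{theorem}

\subsubsection{Statement of the main results}

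The common minimal value is the free energy of the polymer \cite[Theorem~1.3]{KV}.

\begin{theorem}\label{thm:FE}
\(\displaystyle-\lim_{N\to\infty}\tfrac1N\log\Z^g_{L_N,A_N}=\psi\).
\end{theorem}

We prove concentration for the parameterized path. Set
\[
  D_N(\gamma)\defby\max_{0\leq k\leq L_N}\norm{\gamma_k/N-\eta_*(k/N)}_2.
\]

\begin{theorem}\label{thm:conc}
Given \(\epsilon>0\), one can find \(c>0\) such that \(\bbP^g_{L_N,A_N}(D_N>\epsilon)\leq e^{-cN}\) for all large \(N\).
\end{theorem}

Theorem~1.4 and Corollary~1.5 of~\cite{KV} follow. To state them, let \(\frm^N_\gamma\defby\frac1N\sum_{k=1}^{L_N}\delta_{\gamma_k/N}\), and let \(\frm_*\) be the image under \(\eta_*\) of Lebesgue measure on \([0,\alpha]\). Let \(d_{\mathrm{BL}}(\frm,\frm')\) be the supremum of \(\abs{\int\varphi\,\dd\frm-\int\varphi\,\dd\frm'}\) over \(1\)-Lipschitz functions \(\varphi\) bounded by \(1\).

\begin{corollary}\label{cor:conc}
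Given \(\epsilon>0\), one can find \(c>0\) such that, for all large \(N\), each of the events
\[
  \bigl\{d_{\mathrm{BL}}(\frm^N_\gamma,\frm_*)>\epsilon\bigr\},
  \qquad
  \bigl\{\max\nolimits_k\operatorname{dist}(\gamma_k/N,\Gamma_*)\geq\epsilon\bigr\}
\]
has \(\bbP^g_{L_N,A_N}\)-probability at most \(e^{-cN}\).
\end{corollary}

\begin{remark}
The paper~\cite{KV} goes on to study the curve \(\eta_*\) for the simple random walk and in the limits \(g\to0\) and \(g\to\infty\). We do not revisit these applications.
\end{remark}

%%%%
\subsection{Roadmap to the paper}
%%%%

Section~\ref{sec:thermo} establishes the regularity of \(f\). Section~\ref{sec:log} treats a polymer under a slowly varying tension. Theorem~\ref{thm:VP} is proved in Section~\ref{sec:VP}, and the remaining statements in Section~\ref{sec:main}. The proofs quote no result on polymers.

%%%%%%%%%%%%%%%%%%%%%%%
\section{Properties of the free energy}
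\label{sec:thermo}
%%%%%%%%%%%%%%%%%%%%%%%

%%%%
\subsection{Bridges}
%%%%

To avoid counting a junction twice when a path is cut, we also use the weight \(w(\gamma)\defby\W(\gamma[1,\abs\gamma])\), which ignores the initial vertex; \(w(\gamma)\defby1\) if \(\abs\gamma=0\). Since \(\phi\) is superadditive,
\begin{equation}\label{eq:submult}
  \W(\gamma)\leq w(\gamma),\qquad
  \W(\gamma\circ\gamma')\leq\W(\gamma)w(\gamma'),\qquad
  w(\gamma\circ\gamma')\leq w(\gamma)w(\gamma').
\end{equation}
A path of length \(n\geq1\) is a \emph{bridge} if \(x_0<x_k\leq x_n\) for \(1\leq k\leq n\). Its \emph{span} is \(X_1=x_n-x_0\). Its mirror image in a vertical line is called a \emph{backward bridge}, of the same span. If \(\gamma\) and \(\gamma'\) are bridges, then so is \(\gamma\circ\gamma'\), and equality holds throughout~\eqref{eq:submult} because the relevant sets of vertices are disjoint.

Let \(\sfc_n(h)\) be the sum of \(w(\gamma)e^{\spr h{X(\gamma)}}\) over paths of length \(n\), and let \(\sfb_n(h)\) be the same sum over bridges. The first sequence is submultiplicative, and the second is supermultiplicative. Moreover, \(\sfc_{n+1}(h)=\sfc_1(h)\Z^h_n\) and, by considering straight paths,
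\begin{equation}\label{eq:rough}
  e^{nh_1}\leq\sfb_n(h)\leq\sfc_n(h),\qquad e^{n\norm h_\infty}\leq\sfc_n(h)\leq4^ne^{n\norm h_\infty}.
\end{equation}
By Fekete's lemma, \(f(h)\) exists and
\begin{equation}\label{eq:Fekete}
  f(h)=\lim_n\tfrac1n\log\sfc_n(h)=\inf_n\tfrac1n\log\sfc_n(h)\geq\norm h_\infty.
\end{equation}
The function \(f\) has the symmetries of the lattice. It is convex by H\"older's inequality, and therefore continuous.

Call \emph{level} a vertical line with abscissa in \(\bbZ+\frac12\). The first step of a bridge crosses a level that is never crossed again. A bridge splits into two bridges at a time \(k>0\) exactly when the step from \(\gamma_k\) to \(\gamma_{k+1}\) is the only one to cross some level. Cutting at all these times gives the unique factorization into \emph{irreducible} bridges, that is, bridges that do not split. Thus
\begin{equation}\label{eq:factors}
  \#\{\text{irreducible factors}\}=\#\{\text{levels crossed exactly once}\}.
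\end{equation}
Give each path the \emph{mass}
\[
  \omega_{h,\lambda}(\gamma)\defby w(\gamma)e^{\spr h{X(\gamma)}-\lambda\abs\gamma},
\]
and let \(I(h,\lambda)\) be the total mass of irreducible bridges. The total mass of all bridges is then
\begin{equation}\label{eq:renewal}
  B(h,\lambda)\defby\sum_{n\geq1}\sfb_n(h)e^{-\lambda n}=\sum_{k\geq1}I(h,\lambda)^k.
\end{equation}
We write \(B_d\) for the contribution of bridges of span \(d\). By reflection, backward bridges of span \(d\) have total mass \(e^{-2h_1d}B_d\).

\begin{lemma}\label{lem:Kesten}
If \(h_1>0\), then \(I(h,f(h))=1\) and \(\frac1n\log\sfb_n(h)\to f(h)\).
\end{lemma}

\begin{proof}
Let \(\lambda=f(h)\) and \(\omega=\omega_{h,\lambda}\). A \emph{half-plane path} is a path, possibly of length \(0\), with \(x_k>x_0\) for all \(k\geq1\). Cut it at the last maximum of \(x\), then cut the remainder at its last minimum, and so on. The pieces are alternately bridges and backward bridges, with strictly decreasing spans. By~\eqref{eq:submult}, half-plane paths therefore have total mass at most \(\prod_d(1+B_d)\leq e^{B(h,\lambda)}\).

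Now take any path \(\gamma\) of length \(n\), and let \(m\) be the last time at which \(x\) is minimal. Then \(\gamma''\defby\gamma[m,n]\) is a half-plane path. So is the reflection \(\gamma'\) of \((\gamma_m-e_1,\gamma_m,\gamma_{m-1},\dots,\gamma_0)\) in a horizontal line. Compared with \(\gamma[0,m]\), the path \(\gamma'\) has one more step, the same vertical displacement and a larger horizontal displacement, and \(w(\gamma')=\W(\gamma[0,m])\). Hence
\[
  \W(\gamma)e^{\spr h{X(\gamma)}-\lambda n}\leq e^\lambda\omega(\gamma')\omega(\gamma'').
\]
The steps of \(\gamma'\) and \(\gamma''\) determine \(\gamma\), so that
\[
  \sum_{n\geq0}\Z^h_ne^{-\lambda n}\leq e^{\lambda+2B(h,\lambda)}.
\]
By~\eqref{eq:Fekete}, each term on the left is at least \(e^\lambda/\sfc_1(h)\). Thus \(B(h,f(h))=\infty\). In view of~\eqref{eq:renewal}, \(I(h,f(h))\geq1\), and the limit of \(\frac1n\log\sfb_n(h)\), which exists by Fekete's lemma, is at least \(f(h)\).

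This limit is at most \(f(h)\), since \(\sfb_n\leq\sfc_n\). For \(\lambda'>f(h)\), we therefore have \(B(h,\lambda')<\infty\), that is, \(I(h,\lambda')<1\). Monotone convergence gives \(I(h,f(h))\leq1\).
\end{proof}

%%%%
\subsection{The mass gap}
%%%%

An irreducible bridge must travel backward across every level of its span but the first, and backward travel is exponentially costly. The next proof turns this into an exponential moment for the span.

\begin{lemma}\label{lem:gap}
If \(h_1>0\), then \(I(h+\delta e_1,f(h))<\infty\) for all small \(\delta>0\).
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Kesten}, \(\omega=\omega_{h,f(h)}\) is a probability measure on irreducible bridges. This has two consequences.
\begin{itemize}
\item[(a)] Bridges with at most \(k\) irreducible factors have total mass \(k\).
\item[(b)] Backward bridges of span \(d\) have total mass at most \(e^{-2h_1d}\). Indeed, \(B_d\) is the probability that the strictly increasing partial sums of the spans of independent irreducible bridges visit \(d\).
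\end{itemize}

\emph{Zigzags.}
Let \(\gamma\) be an irreducible bridge of length \(n\). Following~\cite{DCH}, call a time interval \([i,j]\), with \(i<j\), a \emph{zigzag} if \(i\) is the last maximizer of \(x\) on \([0,j]\) and \(j\) is the last minimizer of \(x\) on \([i,n]\). Then \(\gamma[i,j]\) is a backward bridge. Its span \(x_i-x_j\geq1\) is the \emph{depth} of the zigzag.

Distinct zigzags are disjoint. Indeed, let \([i,j]\) and \([i',j']\) be zigzags with \(i\leq i'\leq j\). Then \(j\) is also the last minimizer on \([i',n]\), so \(j=j'\), which forces \(i=i'\).

Each level \(\ell\in(x_0+1,x_n)\) is crossed during some zigzag. Indeed, it is crossed more than once by~\eqref{eq:factors}, so there are \(i<j\) with \(x_i>\ell>x_j\). Among these pairs, maximize first \(x_i-x_j\) and then \(i+j\); the result is a zigzag.

The depths \(d(\zeta)\) of the zigzags \(\zeta\) thus add up to at least \(X_1(\gamma)-1\), and
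\begin{equation}\label{eq:expand}
  e^{\delta(X_1(\gamma)-1)}\leq\prod_\zeta e^{\delta d(\zeta)}=\sum_S\prod_{\zeta\in S}\bigl(e^{\delta d(\zeta)}-1\bigr),
\end{equation}
where \(S\) runs over all sets of zigzags of \(\gamma\).

\smallskip
\emph{Cutting along a set of zigzags.}
Let \(S\) consist of \([i_1,j_1],\dots,[i_m,j_m]\), in chronological order, with depths \(d_1,\dots,d_m\). Put \(j_0\defby0\), \(i_{m+1}\defby n\) and \(d_0\defby d_{m+1}\defby1\). The remaining pieces
\[
  \beta_r\defby\gamma[j_r,i_{r+1}],\qquad0\leq r\leq m,
\]
are bridges, since \(x_k>x_{j_r}\) for all \(k>j_r\) and \(x_k\leq x_{i_{r+1}}\) for all \(k\leq i_{r+1}\).

We claim that \(\beta_r\) has at most \(d_r+d_{r+1}\) irreducible factors. Consider a level that \(\beta_r\) crosses exactly once. As \(\gamma\) is irreducible, either \(r=0\) and this is the first level, or \(\gamma\) also crosses it before time \(j_r\) or after time \(i_{r+1}\). By the definition of a zigzag,
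\[
  x_k\leq x_{j_r}+d_r\quad(k\leq j_r),
  \qquad
  x_k\geq x_{i_{r+1}}-d_{r+1}\quad(k\geq i_{r+1}).
\]
In all cases, the level is among the first \(d_r\) or the last \(d_{r+1}\) levels crossed by \(\beta_r\). The claim follows from~\eqref{eq:factors}.

\smallskip
\emph{Summation.}
The pair \((\gamma,S)\) is determined by its \(2m+1\) pieces, and \(\omega(\gamma)\) is at most the product of their masses. By (a) and (b), the sum of \(\omega(\gamma)\) over all pairs \((\gamma,S)\) with given depths \(d_1,\dots,d_m\) is at most
\[
  \prod_{r=0}^m(d_r+d_{r+1})\prod_{r=1}^me^{-2h_1d_r}\leq2\prod_{r=1}^m2d_r^2e^{-2h_1d_r},
\]
where we used \(d+d'\leq2dd'\). Multiplying~\eqref{eq:expand} by \(\omega(\gamma)\) and summing, we get
\[
  e^{-\delta}I(h+\delta e_1,f(h))\leq2\sum_{m\geq0}\Bigl(\sum_{d\geq1}2d^2e^{-2h_1d}\bigl(e^{\delta d}-1\bigr)\Bigr)^m.
\]
The inner sum tends to \(0\) as \(\delta\downarrow0\), by dominated convergence.
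\end{proof}

%%%%
\subsection{Analyticity and strict convexity}
%%%%

\begin{proposition}\label{pro:f}
On \(\R^2\setminus\{0\}\), the function \(f\) is analytic, its Hessian is positive definite, \(\norm{\nabla f}_1<1\), and \(\partial_if(h)\) has the sign of \(h_i\). In particular, \(f\) is Lipschitz and strictly convex on \(\R^2\), and \(f(h)>\lambdac\) for \(h\neq0\).
\end{proposition}

\begin{proof}
By symmetry, it suffices to consider \(h_1>0\) and, for the last property, to show that \(\partial_1f(h)>0\). Take \(\delta\in(0,h_1)\) as in Lemma~\ref{lem:gap}. Spans are positive, so \(I(h-\delta e_1,f(h))<1\). Lemma~\ref{lem:Kesten} then gives \(f(h-\delta e_1)=f(h)-2\kappa\) with \(\kappa>0\). By the Cauchy--Schwarz inequality,
\[
  I(h,f(h)-\kappa)^2\leq I(h+\delta e_1,f(h))\,I(h-\delta e_1,f(h)-2\kappa)<\infty.
\]
Since \(\norm{X(\gamma)}_1\leq\abs\gamma\), the series \(I\) converges uniformly in a complex neighborhood of \((h,f(h))\), and is analytic there. We have \(\partial_\lambda I<0\) at this point, \(f\) is continuous, and \(I(\cdot,f(\cdot))=1\) near \(h\). The analytic implicit function theorem shows that \(f\) is analytic near \(h\).

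Let \(\bbE\) be the expectation over an irreducible bridge with law \(\omega_{h,f(h)}\). Differentiating \(I(\cdot,f(\cdot))=1\) once and twice gives, for \(u\in\R^2\),
\[
  \nabla f(h)=\frac{\bbE[X]}{\bbE[\abs\gamma]},
  \qquad
  \spr u{\nabla^2f(h)u}=\frac{\bbE\bigl[\spr u{X-\abs\gamma\nabla f(h)}^2\bigr]}{\bbE[\abs\gamma]}.
\]
As \(X_1\geq1\), we get \(\partial_1f(h)>0\). The irreducible bridges with steps \((e_1)\), \((e_1,e_2)\) and \((e_1,-e_2)\) have positive probability. Their ratios \(X/\abs\gamma\) do not lie on a common line, so the Hessian is positive definite. They also show that \(X_2\) takes both signs, whence \(\norm{\bbE[X]}_1<\bbE[\norm X_1]\leq\bbE[\abs\gamma]\).
\end{proof}

We shall use Fenchel's inequality in the following form: for \(h\neq0\), \(v\in\R^2\) and \(\rho\geq0\),
\begin{equation}\label{eq:Fenchel}
  \rho J(v/\rho)+\rho f(h)-\spr hv\geq0,
  \quad\text{with equality if and only if }v=\rho\nabla f(h).
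\end{equation}
For \(\rho>0\), equality means that \(h\) maximizes the concave function \(\spr\cdot{v/\rho}-f\), which is differentiable at \(h\). For \(\rho=0\), the statement is our convention.

%%%%%%%%%%%%%%%%%%%%%%%
\section{Three logarithmic estimates}
\label{sec:log}
%%%%%%%%%%%%%%%%%%%%%%%

A \emph{tension} is a map \(h:[0,\infty)\to(0,\infty)\times\R\) that is continuous apart from finitely many jumps. Given a tension, define
\[
  F(q)\defby\int_0^qf(h(s))\,\dd s,\qquad\eta(q)\defby\int_0^q\nabla f(h(s))\,\dd s,
\]
and
\[
  \T_N(\gamma)\defby\W(\gamma)\exp\Bigl(\sum_{k=0}^{\abs\gamma-1}\spr{h(k/N)}{\gamma_{k+1}-\gamma_k}\Bigr).
\]
We write \(\T_N[\,\cdots]\) for the sum of \(\T_N(\gamma)\) over the paths that satisfy the conditions in brackets. In this section, \((n_N)\) is any sequence of integers with \(n_N/N\to\tau\in(0,\infty)\).

%%%%
\subsection{Free endpoint}
%%%%

\begin{lemma}\label{lem:free}
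Both \(\T_N[\abs\gamma=n_N]\) and \(\T_N[\abs\gamma=n_N,\ \gamma\text{ is a bridge}]\) are equal to \(e^{NF(\tau)+o(N)}\).
\end{lemma}

\begin{proof}
Fix \(m\geq1\). Cut each path into \(M=\lfloor n_N/m\rfloor\) blocks of \(m\) steps, numbered from \(0\), and a remainder of fewer than \(m\) steps. Replacing the tension in block \(j\) by \(h(jm/N)\) changes the exponent by \(o(N)\), uniformly in the path. For an upper bound, use~\eqref{eq:submult}. For a lower bound, keep the paths whose blocks are bridges and whose remainder goes straight to the right. Both sums then lie between
\[
  e^{o(N)}\prod_{j=0}^{M-1}\sfb_m(h(jm/N))
  \qquad\text{and}\qquad
  e^{o(N)}\prod_{j=0}^{M-1}\sfc_m(h(jm/N)).
\]
After applying \(\frac1N\log\), these bounds are Riemann sums, which converge to
\[
  \int_0^\tau\tfrac1m\log\sfb_m(h(s))\,\dd s
  \qquad\text{and}\qquad
  \int_0^\tau\tfrac1m\log\sfc_m(h(s))\,\dd s.
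\]
As \(m\to\infty\), both integrands tend to \(f(h(s))\), by Lemma~\ref{lem:Kesten} and~\eqref{eq:Fekete}. They are uniformly bounded by~\eqref{eq:rough}, so both integrals tend to \(F(\tau)\).
\end{proof}

%%%%
\subsection{Upper bound on deviations}
%%%%

\begin{lemma}\label{lem:dev}
Let \(h\) be a continuous tension and let \(\epsilon>0\). There is \(c>0\) such that, for all large \(N\),
\[
  \T_N\bigl[\abs\gamma=n_N,\ \max\nolimits_k\norm{\gamma_k/N-\eta(k/N)}_\infty>\epsilon\bigr]\leq e^{N(F(\tau)-c)}.
\]
\end{lemma}

\begin{proof}
The vector \(\gamma_k/N-\eta(k/N)\) moves by at most \(2/N\) at each step. For large \(N\), every path in the sum therefore satisfies
\begin{equation}\label{eq:event}
  \spr u{\gamma_{\lceil qN\rceil}-N\eta(q)}>\epsilon N/2
\end{equation}
for some \(u\in\{\pm e_1,\pm e_2\}\) and some multiple \(q\) of \(\epsilon/5\) in \([0,\tau)\). There are finitely many pairs \((u,q)\), so we may fix one.

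For small \(t>0\), the map \(h+tu\boldsymbol1_{[0,q)}\) is again a tension. Using it in place of \(h\) multiplies \(\T_N(\gamma)\) by \(\exp(t\spr u{\gamma_{\lceil qN\rceil}})\). By Markov's inequality and Lemma~\ref{lem:free}, the paths satisfying~\eqref{eq:event} contribute at most \(\exp\bigl(N(F(\tau)+R(t)-t\epsilon/2)+o(N)\bigr)\), where
\[
  R(t)\defby\int_0^q\bigl[f(h(s)+tu)-f(h(s))-t\spr u{\nabla f(h(s))}\bigr]\dd s.
\]
By Proposition~\ref{pro:f}, \(R(t)=O(t^2)\). It remains to fix \(t\) so small that \(R(t)<t\epsilon/2\).
\end{proof}

%%%%
\subsection{Fixed endpoint}
%%%%

\begin{lemma}\label{lem:pin}
Let \(h\) be a continuous tension. If \(z_N\in\bbZ^2\) satisfies \(z_N/N\to\eta(\tau)\) and \(\norm{z_N}_1\equiv n_N\pmod2\), then
\[
  \T_N[\abs\gamma=n_N,\ X(\gamma)=z_N]=e^{NF(\tau)+o(N)}.
\]
\end{lemma}

\begin{proof}
The upper bound is contained in Lemma~\ref{lem:free}. For the lower bound, fix \(\sigma\in(0,\tau)\), and put \(m_N\defby\lfloor\sigma N\rfloor\) and \(v\defby\eta(\tau)-\eta(\sigma)\). By Proposition~\ref{pro:f}, there is \(\epsilon>0\) such that \(v_1>\epsilon\) and \(\norm v_1+2\epsilon<\tau-\sigma\). By Lemmas~\ref{lem:free} and~\ref{lem:dev}, the bridges \(\beta\) of length \(m_N\) with \(\norm{X(\beta)/N-\eta(\sigma)}_\infty\leq\epsilon\) have total \(\T_N\)-weight \(e^{NF(\sigma)+o(N)}\).

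For large \(N\) and every such \(\beta\), the vector \(u\defby z_N-X(\beta)\) satisfies \(u_1\geq2\) and \(\norm u_1\leq n_N-m_N\). By the parity assumption,
\[
  k_\pm\defby\tfrac12(n_N-m_N-u_1\pm u_2)
\]
are nonnegative integers. Extend \(\beta\) by one step to the right, \(k_+\) steps up, \(u_1-1\) steps to the right and \(k_-\) steps down. The new path has length \(n_N\), ends at \(z_N\), and determines \(\beta\). The added piece is a self-avoiding bridge, so \(\W\) is unchanged. Thus \(\T_N\) is multiplied by at least \(e^{-K(n_N-m_N)}\), where \(K\defby\max_{[0,\tau+1]}\norm h_\infty\). We obtain
\[
  \liminf_{N\to\infty}\tfrac1N\log\T_N[\abs\gamma=n_N,\ X(\gamma)=z_N]\geq F(\sigma)-K(\tau-\sigma),
\]
and conclude by letting \(\sigma\uparrow\tau\).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Identification of the minimizing curve}
\label{sec:VP}
%%%%%%%%%%%%%%%%%%%%%%%

The three subsections prove the three points of Theorem~\ref{thm:VP}, in order.

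%%%%
\subsection{The shooting problem}
%%%%

For \(p\in\R^2\), let
\[
  G(p)\defby\int_0^\alpha f(p+gqe_2)\,\dd q-\spr pA.
\]
This function is strictly convex. It tends to \(+\infty\) at infinity, since~\eqref{eq:Fekete} gives \(G(p)\geq(\alpha-1-\abs a)\norm p_\infty-g\alpha^2/2\). We may differentiate under the integral, because \(f\) is Lipschitz and \(p+gqe_2\) vanishes for at most one \(q\):
\[
  \nabla G(p)=\int_0^\alpha\nabla f(p+gqe_2)\,\dd q-A.
\]
The condition \(\eta_*(\alpha)=A\) thus reads \(\nabla G(C_*,s_*)=0\), and its only solution is the minimizer of \(G\). Since \(\partial_1f(h_*(q))\) has the sign of \(C_*\) and integrates to \(1\), we have \(C_*>0\).

It follows that \(\eta_*\) is analytic and that its first coordinate has a positive derivative. By the inverse function theorem, \(\Gamma_*\) is the graph of an analytic function. Finally,
\begin{equation}\label{eq:energy}
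  \lambda_*+g\,\eta_{*,2}(q)=f(h_*(q))\geq f(C_*,0)>\lambdac.
\end{equation}
The equality is checked by differentiating in \(q\), and the inequalities come from Proposition~\ref{pro:f}. \qed

%%%%
\subsection{The dual problem}
\label{sec:VP:dual}
%%%%

Let \((\sfr,\rho)\) be a competitor. Set \(\theta(t)\defby\int_0^t\rho\), so that \(\theta\in\Theta\), and \(\bar h\defby h_*\circ\theta\). We have
\[
  \spr{h_*(\alpha)}A=\int_0^1\frac{\dd}{\dd t}\spr{\bar h}{\sfr}\,\dd t=\int_0^1\bigl[g\rho\sfr_2+\spr{\bar h}{\dot\sfr}\bigr]\dd t
\]
and \(\int_0^\alpha f(h_*)\,\dd q=\int_0^1\rho f(\bar h)\,\dd t\). Therefore
\[
  \calA^*(\sfr,\rho)-\psi=\int_0^1\bigl[\rho J(\dot\sfr/\rho)+\rho f(\bar h)-\spr{\bar h}{\dot\sfr}\bigr]\dd t.
\]
By~\eqref{eq:Fenchel}, the right-hand side is nonnegative. It vanishes if and only if \(\dot\sfr=\rho\nabla f(\bar h)\) a.e., that is, if and only if \(\sfr=\eta_*\circ\theta\). As \((\eta_*\circ\theta,\dot\theta)\) is a competitor for every \(\theta\in\Theta\), point~2 follows. \qed

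%%%%
\subsection{The primal problem}
%%%%

We first express the inverse correlation length in terms of \(f\).

\begin{lemma}\label{lem:icl}
Let \(\mu>\lambdac\) and \(v\in\R^2\). There exist \(h\neq0\) and \(\rho\geq0\) such that
\begin{equation}\label{eq:Lagrange}
  \rho\nabla f(h)=v,\qquad f(h)=\mu.
\end{equation}
For any such pair, \(\nu_\mu(v)=\spr hv=\rho\mu+\rho J(v/\rho)\) and \(\partial_\mu\nu_\mu(v)=\rho\).
\end{lemma}

\begin{proof}
The gradient of \(f\) does not vanish on the nonempty set \(\{f=\mu\}\). If \(v=0\), then \(\rho=0\), and the claims hold because \(1\leq\Z^\mu_0<\infty\) for all \(\mu>\lambdac\). Let \(v\neq0\). A maximizer of \(\spr\cdot v\) on the compact set \(\{f\leq\mu\}\) solves~\eqref{eq:Lagrange}, with \(\rho>0\) its Lagrange multiplier.

Consider any solution \((h,\rho)\). For \(t\in(0,1)\), convexity gives \(f(th)<\mu\), so that
\[
  \sup_z\Z^\mu_ze^{t\spr hz}\leq\sum_{n\geq0}\Z^{th}_ne^{-\mu n}<\infty.
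\]
Letting \(t\uparrow1\) shows that \(\Z^\mu_{[Nv]}\leq e^{-N\spr hv+o(N)}\). For the reverse bound, choose \(n_N\) with the parity of \(\norm{[Nv]}_1\) and with \(n_N/N\to\rho\). Apply Lemma~\ref{lem:pin} to the constant tension \(h\), with \(\tau=\rho\) and \(z_N=[Nv]\), after rotating the lattice so that \(h_1>0\). It shows that the paths of length \(n_N\) contribute to \(\Z^\mu_{[Nv]}\) the amount
\[
  e^{-\mu n_N-\spr h{[Nv]}}\,e^{N\rho f(h)+o(N)}=e^{-N\spr hv+o(N)}.
\]
Hence \(\nu_\mu(v)=\spr hv\), which equals \(\rho\mu+\rho J(v/\rho)\) by~\eqref{eq:Fenchel}.

The Jacobian matrix of~\eqref{eq:Lagrange} in the unknowns \((h,\rho)\) is \(\bigl(\begin{smallmatrix}\rho\nabla^2f&\nabla f\\\nabla f^{\mathsf T}&0\end{smallmatrix}\bigr)\). It is invertible, since \(\rho\nabla^2f\) is positive definite and \(\nabla f\neq0\). The solution thus extends smoothly to nearby values of \(\mu\), and
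\[
  \partial_\mu\nu_\mu(v)=\spr{\partial_\mu h}v=\rho\spr{\partial_\mu h}{\nabla f(h)}=\rho\,\partial_\mu[f(h)]=\rho.\qedhere
\]
\end{proof}

Let \((\sfr,\lambda)\) be a primal competitor and let \(\rho\defby\rho_{\sfr,\lambda}\). By Lemma~\ref{lem:icl}, the constraint \(\int\rho=\alpha\) and point~2,
\begin{equation}\label{eq:primaldual}
  \calA(\sfr,\lambda)=\int_0^1\bigl[\rho(\lambda+g\sfr_2)+\rho J(\dot\sfr/\rho)\bigr]\dd t-\lambda\alpha=\calA^*(\sfr,\rho)\geq\psi.
\end{equation}

Suppose that \((\sfr,\lambda)=(\eta_*\circ\theta,\lambda_*)\) with \(\theta\in\Theta\). By~\eqref{eq:energy}, for a.e.\ \(t\), the pair \((h_*(\theta(t)),\dot\theta(t))\) solves~\eqref{eq:Lagrange} with \(v=\dot\sfr(t)\) and \(\mu=\lambda_*+g\sfr_2(t)>\lambdac\). Thus \(\rho_{\sfr,\lambda}=\dot\theta\), the constraint is satisfied, and equality holds in~\eqref{eq:primaldual}.

Conversely, suppose that equality holds in~\eqref{eq:primaldual}. By point~2, \(\sfr=\eta_*\circ\theta\) with \(\dot\theta=\rho\). For a.e.\ \(t\) in the set \(\{\rho>0\}\), which has positive measure, Lemma~\ref{lem:icl} provides \(h\) such that
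\[
  f(h)=\lambda+g\sfr_2(t),\qquad\nabla f(h)=\dot\sfr(t)/\rho(t)=\nabla f(h_*(\theta(t))).
\]
Strict convexity forces \(h=h_*(\theta(t))\), and~\eqref{eq:energy} gives \(\lambda=\lambda_*\). This completes the proof of Theorem~\ref{thm:VP}. \qed

%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the main results}
\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%

Since \(C_*>0\), the map \(h_*\) is a continuous tension. Its associated curve is \(\eta_*\), and \(A_N/N\to\eta_*(\alpha)\). We apply Section~\ref{sec:log} with \(h=h_*\), \(\tau=\alpha\), \(n_N=L_N\) and \(z_N=A_N\). By~\eqref{eq:Abel}, every path of length \(L_N\) from \(0\) to \(A_N\) satisfies
\begin{equation}\label{eq:tilt}
  \W(\gamma)\exp\Bigl(-\frac gN\sum_{k=1}^{L_N}(\gamma_k)_2\Bigr)=e^{-\spr{h_*(L_N/N)}{A_N}}\,\T_N(\gamma).
\end{equation}

%%%%
\subsection{Proof of Theorem~\ref{thm:FE}}
%%%%

Sum~\eqref{eq:tilt} over these paths and use Lemma~\ref{lem:pin}:
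\[
  \Z^g_{L_N,A_N}=\exp\bigl(-N\spr{h_*(\alpha)}A+NF(\alpha)+o(N)\bigr)=e^{-N\psi+o(N)}.
\]
This is the claim. \qed

%%%%
\subsection{Proofs of Theorem~\ref{thm:conc} and Corollary~\ref{cor:conc}}
%%%%

The prefactor in~\eqref{eq:tilt} does not depend on \(\gamma\). Dropping the endpoint condition from the numerator, we get
\[
  \bbP^g_{L_N,A_N}(D_N>\epsilon)\leq\frac{\T_N[\abs\gamma=L_N,\ D_N>\epsilon]}{\T_N[\abs\gamma=L_N,\ X(\gamma)=A_N]}\leq e^{-cN+o(N)}
\]
for some \(c>0\), by Lemma~\ref{lem:dev} (applied with \(\epsilon/2\)) and Lemma~\ref{lem:pin}. This proves Theorem~\ref{thm:conc}.

The curve \(\eta_*\) is \(1\)-Lipschitz and \(\abs{L_N-\alpha N}\leq1\). Moving each \(\gamma_k/N\) to \(\eta_*(k/N)\), and comparing the resulting Riemann sum with its integral, gives
\[
  d_{\mathrm{BL}}(\frm^N_\gamma,\frm_*)\leq(\alpha+1)D_N+O(1/N),
\]
uniformly in \(\gamma\). Likewise, \(\max_k\operatorname{dist}(\gamma_k/N,\Gamma_*)\leq D_N+1/N\). Corollary~\ref{cor:conc} is therefore a consequence of Theorem~\ref{thm:conc}. \qed

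\end{document}
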